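\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=24truemm]{geometry}
\usepackage{amssymb,stmaryrd,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\PMod}[1]{#1\text{-}\mathrm{PMod}}
\newcommand{\Alg}{\operatorname{Alg}}
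\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Colim}{\operatorname{Colim}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Mndf}{\mathbf{Mnd_f}}
\newcommand{\intpn}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\repn}[1]{\langle #1\rangle}

\title[Relative algebraic theories by the method of diagrams]
{Birkhoff's theorem and finitary monads\\ by the method of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partial Horn theory, relative algebraic theory, variety theorem,
finitary monad, diagram lemma}

\begin{document}

\begin{abstract}
Kawase introduced algebraic theories relative to a partial Horn theory $\bS$.
He proved a variety theorem for them and used it to show that they are
equivalent to finitary monads on the category of $\bS$-models.
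We give short proofs of both theorems in their original generality.
Each is deduced directly from the diagram lemma of model theory.
No factorization system, reflection theorem or monadicity theorem is used,
and the description of monads no longer depends on the variety theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical universal algebra has two basic characterization theorems.
Birkhoff \cite{Bir35} recognized the equationally definable classes of algebras
by their closure properties, and the work of Linton \cite{Lin69} identifies
equational theories with finitary monads on the category of sets.

Over other base categories, monads can be presented by operations whose arities
are objects of the base, as in the work of Kelly and Power \cite{KP93} and
Rosick\'y \cite{Ros21}. Presentations by terms and formulas were obtained for
posets by Ad\'amek, Ford, Milius and Schr\"oder \cite{AFMS21}, and for
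relational structures by Ford, Milius and Schr\"oder \cite{FMS21}.
Kawase \cite{Kaw23a} gave such a presentation over every locally finitely
presentable category. He writes the base as the category of models of a partial
Horn theory $\bS$ in the sense of Palmgren and Vickers \cite{PV07}, and adds
operators whose domains are specified by Horn formulas. The result is called an
\emph{$\bS$-relative algebraic theory}. His main results are as follows; all
terminology is recalled below.

\begin{theorem}[{\cite[Theorems 4.19, 4.23 and 5.9]{Kaw23a}}]\label{thm:main}\quad
\begin{enumerate}
\item Let $\rho\colon\bS\to\bT$ be a morphism of partial Horn theories.
A replete class of $\bT$-models is definable by $\rho$-relative judgments
exactly when it is closed under products, closed subobjects, $U^\rho$-retracts
and filtered colimits. In particular, this applies to the algebras of any
$\bS$-relative algebraic theory.
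\item The category of $\bS$-relative algebraic theories is equivalent to the
category of finitary monads on $\PMod\bS$, compatibly with their categories of
algebras.
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{Kaw23a} builds a factorization system by the small
object argument and obtains a reflection from it. It then approximates the
reflection maps by dense morphisms between finitely presentable objects, and
puts these morphisms in a syntactic normal form. The infinitary version
\cite{Kaw24} also proceeds through factorization systems. Part (ii) is proved in
\cite{Kaw23a} using (i), free algebras for endofunctors, the reflectivity of
small-orthogonality classes, and Beck's theorem.

Our aim is to show that one elementary observation can replace all of this:
\emph{a map on generators extends to a homomorphism if and only if it preserves
Horn formulas}. For (i), we cut the diagram of a model into finite parts and
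solve each part generically in the given class. The observation maps these
generic solutions to the model, and in the colimit their generators provide a
section. For (ii), we take as axioms all Horn formulas true of the generators of
the free algebras on arities. The observation then says that these algebras are
free for the resulting theory. Apart from the basic formalism of adjunctions and
monads, the only result we quote is the textbook description of monad morphisms
(Theorem~\ref{thm:EM}). We do not even use that categories of models are locally
presentable.

Section~\ref{sec:prelim} proves the observation and constructs generic
solutions. These tools are classical. The first is the diagram lemma, and the
second is Birkhoff's construction of free algebras inside products, applied to
presentations; see \cite[\S1.4 and \S9.2]{Hod93}. Mio and Riba \cite{MR26} have
recently used presentations and diagrams to study monads arising from Horn
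theories with total operations.

In Section~\ref{sec:rat} we pass from theories to monads by writing down the
inverse of the comparison functor. The proof of Proposition~\ref{prop:ff} there
is Kawase's, and is included to keep the paper self-contained.

Section~\ref{sec:birkhoff} proves (i). The argument adapts the familiar proof of
the quasivariety theorem by directed colimits of finitely presented algebras;
compare \cite[3.22]{AR94}, and see \cite{ABN80} for quasivarieties of partial
algebras and \cite{ARV12} for many-sorted varieties. Closure under quotients that
split in the base appears already in Manes \cite[Chapter~3]{Man76}.

Section~\ref{sec:monads} completes the proof of (ii) without using
Section~\ref{sec:birkhoff}. The signature attached to a monad is that of
\cite{Kaw23a}. The plan of interpreting it by Kleisli extension and then
recognizing the free algebras comes from \cite[Section~4]{AFMS21}; see also
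\cite[Section~5]{FMS21}. Those papers work with explicit axiom schemes over a
relational base. The diagram lemma makes such schemes unnecessary and handles
partial function symbols in the base with no further work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial Horn theories}

Let $\Sigma$ be an $S$-sorted signature, consisting of function and relation
symbols with finitely many arguments.

\begin{definition}\quad
\begin{enumerate}
\item A \emph{$\Sigma$-structure} $M$ is an $S$-sorted set, possibly with empty
sorts, on which function symbols are interpreted as partial maps and relation
symbols as relations. Its \emph{basic facts} are the true statements
$f(\vec a)=b$ and $R(\vec a)$ about its elements. A \emph{homomorphism} is a total
map of sorted sets that preserves basic facts.
\item A \emph{Horn formula} is a finite, possibly empty, conjunction of atomic
formulas $\tau=\tau'$ and $R(\tau_1,\dots,\tau_n)$. Let $a\colon X\to M$ be an
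assignment on a sorted set $X$ of variables. The value $\tau(a)$ of a term is
computed recursively, and is undefined as soon as the value of a subterm is.
An atomic formula is \emph{true at $a$} if its terms are defined at $a$ and their
values are equal, respectively related by $R$.
\item We write $\vec x.\phi$ for a Horn formula together with a finite list of
distinct variables containing those of $\phi$. The set of its \emph{solutions} in
$M$, that is, of assignments on $\vec x$ at which $\phi$ is true, is denoted by
$\intpn{\vec x.\phi}{M}$.
\item A \emph{sequent} $\phi\vdash_{\vec x}\psi$ is \emph{valid} in $M$ if
$\intpn{\vec x.\phi}{M}\subseteq\intpn{\vec x.\psi}{M}$. A \emph{partial Horn
theory} $\bT$ is a set of sequents. The structures in which they are all valid
form, with all homomorphisms, the category $\PMod\bT$ of \emph{$\bT$-models}.
\end{enumerate}
\end{definition}

Any sorted set may serve as a set of variables. In forming $\vec x.\phi$ or a
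sequent, we tacitly rename the variables into a fixed stock with countably many of
each sort. Thus there is only a set of sequents.

\begin{definition}\quad
\begin{enumerate}
\item An injective homomorphism $m\colon M\to N$ is \emph{$\Sigma$-closed}, or
just \emph{closed}, if $f(\vec a)$ is defined whenever $f(m\vec a)$ is, and
$R(\vec a)$ holds whenever $R(m\vec a)$ does. We then call $M$ a \emph{closed
subobject} of $N$.
\item Given $g\colon X\to N$, the values of the terms defined at $g$ form a closed
subobject of $N$, with the operations and relations restricted from $N$. If this
is all of $N$, we say that $g$ \emph{generates} $N$.
\end{enumerate}
\end{definition}

Products of structures are formed sortwise, a basic fact being true when it is
true in each coordinate. The colimit $M$ of a filtered diagram $(M_i)$ is the
colimit of the underlying sorted sets, and its basic facts are the images of those
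of the $M_i$. By filteredness, a finite set of elements of $M$, together with
finitely many basic facts about them, can be lifted to a single $M_i$. In
particular the operations of $M$ are single-valued. In both constructions the
universal property is immediate.

\begin{lemma}\label{lem:basic}\quad
\begin{enumerate}
\item Homomorphisms preserve values of terms and truth of Horn formulas. Closed
ones also reflect definedness of terms and truth of Horn formulas.
\item The functor $M\mapsto\intpn{\vec x.\phi}{M}$ preserves products and filtered
colimits.
\item Validity of a sequent passes to products, closed subobjects and filtered
colimits. Hence $\PMod\bT$ has products and filtered colimits, formed as above.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) and the case of products in (ii) follow by induction on terms. Let $M$ be
a filtered colimit of $(M_i)$. The truth of $\phi$ at $\vec a$ in $M$ is witnessed
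by finitely many basic facts about $\vec a$ and the values of the subterms of
$\phi$. Lifting these shows that $\vec a$ is the image of a solution in some $M_i$.
Two solutions with the same image in $M$ agree at a later stage, since they are
finite tuples. This proves (ii), and (iii) follows from (i) and (ii).
\end{proof}

\begin{definition}
Let $\bS$ and $\bT$ be partial Horn theories over $\Sigma$ and $\Sigma'$.
\begin{enumerate}
\item A \emph{theory morphism} $\rho\colon\bS\to\bT$ maps the sorts, function
symbols and relation symbols of $\Sigma$ to those of $\Sigma'$, respecting arities,
so that the translated axioms of $\bS$ are valid in all $\bT$-models. Distinct
variables remain distinct under translation. Taking reducts gives a functor
$U^\rho\colon\PMod\bT\to\PMod\bS$ with $(U^\rho M)_s=M_{s^\rho}$ and
\[
\intpn{\vec x.\phi}{U^\rho M}=\intpn{\vec x^\rho.\phi^\rho}{M}.
\]
\item A \emph{$\rho$-relative judgment} is a sequent
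$\phi^\rho\vdash_{\vec x^\rho}\psi$, with $\vec x.\phi$ over $\Sigma$ and $\psi$
over $\Sigma'$.
\item A $\bT$-model $N$ is a \emph{$U^\rho$-retract} of a $\bT$-model $M$ if there
is a homomorphism $p\colon M\to N$ such that $U^\rho p$ has a section in
$\PMod\bS$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:retract}
Validity of a $\rho$-relative judgment passes to $U^\rho$-retracts.
\end{lemma}
\begin{proof}
Let $\phi^\rho\vdash_{\vec x^\rho}\psi$ be valid in $M$, let $p\colon M\to N$, and
let $s$ be a section of $U^\rho p$. If $\vec b$ solves $\phi$ in $U^\rho N$, then
$s\vec b$ solves $\phi$ in $U^\rho M$. So $\psi$ is true at $s\vec b$, and
therefore at $ps\vec b=\vec b$.
\end{proof}

\subsection{Generic solutions and diagrams}

\begin{lemma}[Diagram lemma]\label{lem:diagram}
Let $g\colon X\to G$ generate $G$, and let $m\colon X\to M$ be an assignment. There
is a homomorphism $p\colon G\to M$ with $pg=m$ if and only if every Horn formula
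true at $g$ is true at $m$. There is at most one such $p$.
\end{lemma}
\begin{proof}
Necessity is Lemma~\ref{lem:basic}(i), which also forces $p(\tau(g))=\tau(m)$.
Conversely, take this equation as the definition of $p$. The hypothesis, applied
to the formulas $\tau=\tau$ and $\tau=\tau'$, shows that $p$ is well defined.
Applied to $f(\vec\tau)=\tau'$ and $R(\vec\tau)$, it shows that $p$ preserves basic
facts.
\end{proof}

A \emph{system} $X.\Delta$ is a sorted set $X$ of variables with a set $\Delta$ of
Horn formulas in them. A \emph{solution} is an assignment on $X$ at which all of
$\Delta$ is true. We regard $\vec x.\phi$ as a system with one formula.

\begin{lemma}\label{lem:generic}
Let $\K$ be any class of structures and $X.\Delta$ a system. There are a closed
subobject $G$ of a product of members of $\K$ and a generating assignment
$g\colon X\to G$ such that, for every Horn formula $\psi$ in $X$,
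\begin{equation}\label{eq:generic}
\psi\text{ is true at }g\iff
\psi\text{ is true at every solution of $X.\Delta$ in a member of }\K.
\end{equation}
\end{lemma}
\begin{proof}
For each $\psi$ for which the right-hand side fails, choose a solution
$k_\psi\colon X\to K_\psi$, with $K_\psi\in\K$, at which $\psi$ is false. Put
$g:=(k_\psi)_\psi\colon X\to\prod_\psi K_\psi$, and let $G$ be the closed subobject
formed by the values of terms at $g$. By Lemma~\ref{lem:basic}, $g$ generates $G$,
and a formula is true at $g$ exactly when it is true at all the chosen solutions.
This gives \eqref{eq:generic}.
\end{proof}

\begin{notation}
By \eqref{eq:generic}, $g$ is itself a solution of $X.\Delta$. We call $(G,g)$ the
\emph{generic solution} for $\K$. When $\K=\PMod\bT$, the structure $G$ is a
$\bT$-model, which we denote by $\repn{X.\Delta}_\bT$. By the diagram lemma,
$p\mapsto pg$ is then a bijection
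\begin{equation}\label{eq:represent}
\Hom(\repn{X.\Delta}_\bT,M)\cong\{\text{solutions of $X.\Delta$ in $M$}\}
\qquad(M\in\PMod\bT).
\end{equation}
Thus $\repn{\vec x.\phi}_\bT$ is the representing model of \cite{Kaw23a}. The case
of one variable and no formula shows that the monomorphisms of $\PMod\bT$ are the
injective homomorphisms.
\end{notation}

\begin{definition}
The \emph{diagram} of a structure $A$ is the system whose variables are the
elements of $A$ and whose formulas are the basic facts of $A$. Its solutions in a
structure $B$ are exactly the homomorphisms $A\to B$. A \emph{finite part} of the
diagram consists of finitely many of its variables and finitely many of its
formulas in those variables. The finite parts form a directed poset $I$ under
inclusion. Taking conjunctions, we write them as $\vec x_i.\phi_i$ for $i\in I$.
\end{definition}

\begin{lemma}\label{lem:parts}
Homomorphisms $A\to B$ correspond, by restriction, to families of solutions
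$b_i\in\intpn{\vec x_i.\phi_i}{B}$ that are \emph{compatible}, in the sense that
$b_j$ extends $b_i$ for $i\le j$. If $A$ is an $\bS$-model, then
$A\cong\Colim_{i\in I}\repn{\vec x_i.\phi_i}_\bS$ in $\PMod\bS$.
\end{lemma}
\begin{proof}
The first statement holds because the diagram is the directed union of its finite
parts. For $i\le j$, the generic solution of $\phi_j$ restricts to a solution of
$\phi_i$. By \eqref{eq:represent}, this makes the $\repn{\vec x_i.\phi_i}_\bS$ a
directed diagram, whose cocones with vertex an $\bS$-model $B$ are the compatible
families in $B$. These correspond to homomorphisms $A\to B$, naturally in $B$.
\end{proof}

\section{Relative algebraic theories}\label{sec:rat}

From now on, $\bS$ is a partial Horn theory over $\Sigma$, and $\A:=\PMod\bS$.

\subsection{Relative algebras}

\begin{definition}[\cite{Kaw23a}]\quad
\begin{enumerate}
\item An \emph{$\bS$-relative signature} is a set $\Omega$ of operators. Each
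operator $\omega$ has an \emph{arity} $\ar(\omega)$, which is a Horn formula
$\vec x.\phi$ over $\Sigma$, and a \emph{type} $s\in S$.
\item An \emph{$\Omega$-algebra} $\bA$ is an $\bS$-model $A$ with a map
$\omega^\bA\colon\intpn{\ar(\omega)}{A}\to A_s$ for each operator $\omega$ of type
$s$. We view it as a $(\Sigma+\Omega)$-structure.
\item An \emph{$\bS$-relative judgment} is a sequent over $\Sigma+\Omega$ whose
antecedent is over $\Sigma$. An \emph{$\bS$-relative algebraic theory} $(\Omega,E)$
is a relative signature with a set $E$ of such judgments. The $\Omega$-algebras
satisfying $E$ and their homomorphisms form a category $\Alg(\Omega,E)$, with a
forgetful functor $U\colon\Alg(\Omega,E)\to\A$.
\end{enumerate}
\end{definition}

Let $\bT_{\Omega,E}$ consist of $\bS$, $E$, and the sequents
$\phi\vdash_{\vec x}\omega(\vec x)=\omega(\vec x)$ and
$\omega(\vec x)=\omega(\vec x)\vdash_{\vec x}\phi$ for each $\omega$ of arity
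$\vec x.\phi$. Then $\Alg(\Omega,E)=\PMod{\bT_{\Omega,E}}$. For the inclusion
$\rho\colon\bS\to\bT_{\Omega,E}$ we have $U^\rho=U$, and the $\rho$-relative
judgments are the $\bS$-relative ones. So Section~\ref{sec:prelim} applies to
algebras.

\begin{lemma}\label{lem:filtered}
The functor $U$ preserves and reflects filtered colimits.
\end{lemma}
\begin{proof}
Preservation is clear from their construction. Reflection follows once $U$ is
known to reflect isomorphisms. If $h\colon\bA\to\bB$ is invertible in $\A$ and
$\vec b\in\intpn{\ar(\omega)}{B}$, then $h^{-1}\vec b\in\intpn{\ar(\omega)}{A}$ and
$h\,\omega^\bA(h^{-1}\vec b)=\omega^\bB(\vec b)$. Hence $h^{-1}$ preserves $\omega$.
\end{proof}

\subsection{Morphisms of theories}

\begin{definition}[\cite{Kaw23a}]
A \emph{morphism} $\rho\colon(\Omega,E)\to(\Omega',E')$ assigns to each
$\omega\in\Omega$, of arity $\vec x.\phi$, a term $\omega^\rho$ over
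$\Sigma+\Omega'$ in the variables $\vec x$ and of the same type as $\omega$. For
every $(\Omega',E')$-algebra $\bB$ we require the following.
\begin{enumerate}
\item The term $\omega^\rho$ is defined on all of $\intpn{\vec x.\phi}{B}$.
Interpreting each $\omega$ by this map gives an $\Omega$-algebra $\bB^\rho$ on $B$.
\item The algebra $\bB^\rho$ satisfies $E$.
\end{enumerate}
Two morphisms are identified if they yield the same algebra $\bB^\rho$ for every
$\bB$. With composition by substitution, this defines a category $\Th^\bS$.
\end{definition}

Condition (ii) says that the translations of the judgments in $E$ are valid in all
$(\Omega',E')$-algebras, which is how it is phrased in \cite{Kaw23a}. Here the
translation of $\omega(\vec\tau)$ is understood to keep the side condition that
$\vec\tau$ satisfies $\ar(\omega)$.

Homomorphisms preserve values of terms, so $\bB\mapsto\bB^\rho$ is a functor
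\emph{over $\A$}, meaning that it commutes with the forgetful functors.
Substitution of terms corresponds to composition of these functors. We thus have a
functor $\Alg\colon\Th^\bS\to(\CAT/\A)^\op$.

\begin{proposition}\label{prop:ff}
This functor is full and faithful.
\end{proposition}
\begin{proof}
It is faithful by the way morphisms are identified. Let
$H\colon\Alg(\Omega',E')\to\Alg(\Omega,E)$ be a functor over $\A$. Given
$\omega\in\Omega$, let $(\bG,g)$ be the generic solution of $\ar(\omega)$ for
$\Alg(\Omega',E')$. Since $g$ generates $\bG$, there is a term $\omega^\rho$ with
$\omega^{H\bG}(g)=\omega^\rho(g)$. By \eqref{eq:represent}, any solution $\vec b$ of
$\ar(\omega)$ in an $(\Omega',E')$-algebra $\bB$ is $pg$ for a homomorphism
$p\colon\bG\to\bB$. As $p$ is also a homomorphism $H\bG\to H\bB$,
\[
\omega^{H\bB}(\vec b)=p(\omega^{H\bG}(g))=p(\omega^\rho(g))=\omega^\rho(\vec b).
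\]
Hence $\rho$ satisfies (i), and $\bB^\rho=H\bB$, which gives (ii). The functors
$\Alg\rho$ and $H$ agree on objects, and so on morphisms, since both lie over $\A$.
\end{proof}

\subsection{The monad of a theory}

A monad is \emph{finitary} if its functor preserves filtered colimits. We write
$\A^T$ for the Eilenberg--Moore category of a monad $T$ on $\A$.

\begin{theorem}\label{thm:monadic}
The functor $U\colon\Alg(\Omega,E)\to\A$ has a left adjoint. For any left adjoint
$F$, the monad $T=UF$ is finitary, and the comparison functor
$\Alg(\Omega,E)\to\A^T$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $X.\Delta$ be the diagram of $A\in\A$. By \eqref{eq:represent},
$\repn{X.\Delta}_{\bT_{\Omega,E}}$ is a free algebra on $A$, so a left adjoint
exists. Let $F$ be any left adjoint, with unit $\eta$, counit $\epsilon$ and
multiplication $\mu=U\epsilon F$. Then $T$ is finitary by Lemma~\ref{lem:filtered}.
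The comparison functor sends $\bA$ to $(A,U\epsilon_\bA)$.

Given a $T$-algebra $(A,\alpha)$, define an $\Omega$-algebra $\bA_\alpha$ on $A$ by
\begin{equation}\label{eq:inverse}
\omega^{\bA_\alpha}(\vec a):=\alpha\bigl(\omega^{FA}(\eta_A\vec a)\bigr).
\end{equation}
For $\vec t\in\intpn{\ar(\omega)}{TA}$, put $w:=\omega^{FTA}(\eta_{TA}\vec t\,)$.
Both $\mu_A$ and $T\alpha$ are homomorphisms $FTA\to FA$, so
\[
\alpha\bigl(\omega^{FA}(\vec t\,)\bigr)=\alpha\mu_A(w)=\alpha\,T\alpha(w)
=\alpha\bigl(\omega^{FA}(\eta_A\alpha\vec t\,)\bigr)
=\omega^{\bA_\alpha}(\alpha\vec t\,).
\]
Thus $\alpha$ is a homomorphism $FA\to\bA_\alpha$. Since $\alpha\eta_A=\id$,
Lemma~\ref{lem:retract}, applied to $\bS\to\bT_{\Omega,\varnothing}$, shows that
$\bA_\alpha$ satisfies $E$. The same equation shows that $\alpha$ is the counit at
$\bA_\alpha$. Conversely, for an algebra $\bA$ and $\alpha=U\epsilon_\bA$, formula
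\eqref{eq:inverse} gives back the operations of $\bA$.

The comparison functor is therefore bijective on objects. It is faithful because
$U$ is. It is full because a morphism $h\colon(A,\alpha)\to(B,\beta)$ of
$T$-algebras satisfies
\[
h\alpha\bigl(\omega^{FA}(\eta_A\vec a)\bigr)
=\beta\,Th\bigl(\omega^{FA}(\eta_A\vec a)\bigr)
=\beta\bigl(\omega^{FB}(\eta_Bh\vec a)\bigr),
\]
and so preserves the operations \eqref{eq:inverse}.
\end{proof}

\section{Birkhoff's variety theorem}\label{sec:birkhoff}

Fix a morphism $\rho\colon\bS\to\bT$ of partial Horn theories. The following
proposition contains the nontrivial half of the variety theorem.

\begin{proposition}\label{prop:hsp}
Let $\K$ be any class of $\bT$-models, and let $\bT'$ be the set of all
$\rho$-relative judgments valid throughout $\K$. Every $(\bT+\bT')$-model $M$ is a
$U^\rho$-retract of a directed colimit of closed subobjects of products of members
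of $\K$.
\end{proposition}
\begin{proof}
Let $(\vec x_i.\phi_i)_{i\in I}$ be the finite parts of the diagram of $U^\rho M$.
The identity of $U^\rho M$ restricts to solutions $m_i$ of $\phi_i$ in $U^\rho M$,
that is, of $\phi_i^\rho$ in $M$. Let $(G_i,g_i)$ be the generic solution of
$\vec x_i^\rho.\phi_i^\rho$ for $\K$. It is a closed subobject of a product of
members of $\K$, and hence a $(\bT+\bT')$-model.

If $\psi$ is true at $g_i$, then $\phi_i^\rho\vdash_{\vec x_i^\rho}\psi$ belongs to
$\bT'$ by \eqref{eq:generic}. By the diagram lemma, every solution of $\phi_i^\rho$
in a $(\bT+\bT')$-model is therefore the image of $g_i$ under a unique
homomorphism. Apply this to the restriction of $g_j$, for $j\ge i$, and to $m_i$.
We obtain homomorphisms $G_i\to G_j$ and $p_i\colon G_i\to M$, which by uniqueness
form a directed diagram and a cocone on it. Let $(\kappa_i\colon G_i\to G)$ be the
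colimit, and let $p\colon G\to M$ be the induced homomorphism.

The assignments $\kappa_ig_i$ are compatible solutions of the $\phi_i$ in
$U^\rho G$. By Lemma~\ref{lem:parts}, they are the restrictions of a homomorphism
$s\colon U^\rho M\to U^\rho G$. Since $p\kappa_ig_i=p_ig_i=m_i$ for all $i$, we have
$(U^\rho p)s=\id$.
\end{proof}

\begin{theorem}\label{thm:birkhoff}
For a replete full subcategory $\E$ of $\PMod\bT$, the following conditions are
equivalent.
\begin{enumerate}
\item $\E=\PMod{(\bT+\bT')}$ for some set $\bT'$ of $\rho$-relative judgments.
\item $\E$ is closed under products, closed subobjects, $U^\rho$-retracts and
filtered colimits.
\end{enumerate}
\end{theorem}
\begin{proof}
{[(i)$\implies$(ii)]} Combine Lemmas~\ref{lem:basic}(iii) and~\ref{lem:retract}.

{[(ii)$\implies$(i)]} Let $\bT'$ consist of all $\rho$-relative judgments valid
throughout $\E$. By Proposition~\ref{prop:hsp} with $\K=\E$, every
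$(\bT+\bT')$-model lies in $\E$. The reverse inclusion holds by the choice of
$\bT'$.
\end{proof}

\begin{theorem}\label{thm:birkhoff-rat}
Let $(\Omega,E)$ be an $\bS$-relative algebraic theory. For a replete full
subcategory $\E$ of $\Alg(\Omega,E)$, the following conditions are equivalent.
\begin{enumerate}
\item $\E=\Alg(\Omega,E+E')$ for some set $E'$ of $\bS$-relative judgments.
\item $\E$ is closed under products, $\Sigma$-closed subobjects, $U$-retracts and
filtered colimits.
\end{enumerate}
\end{theorem}
\begin{proof}
A $\Sigma$-closed homomorphism of algebras reflects the truth of each
$\ar(\omega)$ by Lemma~\ref{lem:basic}(i), and hence the definedness of $\omega$.
So it is $(\Sigma+\Omega)$-closed, and the converse is trivial. Now apply
Theorem~\ref{thm:birkhoff} to the inclusion $\bS\to\bT_{\Omega,E}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:hsp} also shows that the least definable class containing
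$\K$ is reached by applying the four operations once each, in the order products,
closed subobjects, directed colimits, $U^\rho$-retracts. When $\A$ satisfies an
ascending chain condition, Kawase \cite{Kaw23b} gives a description in three steps
using local retracts.
\end{remark}

\section{Finitary monads}\label{sec:monads}

\subsection{The theory of a monad}

Let $(T,\eta,\mu)$ be a finitary monad on $\A$. For $h\colon A\to TB$, write
$h^*:=\mu_B\circ Th$. The monad laws give
\[
h^*\eta_A=h,\qquad \eta_A^*=\id,\qquad k^*h^*=(k^*h)^*,\qquad
Tf=(\eta_Bf)^*,\qquad \mu_A=(\id_{TA})^*,
\]
where $k\colon B\to TC$ and $f\colon A\to B$.

For $\vec x.\phi$ over $\Sigma$, abbreviate $\repn{\vec x.\phi}_\bS$ to $P_\phi$. By
\eqref{eq:represent}, we identify solutions of $\vec x.\phi$ in an $\bS$-model $B$
with morphisms $P_\phi\to B$. In particular, $\eta_\phi:=\eta_{P_\phi}$ is a
solution of $\vec x.\phi$ in $TP_\phi$.

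\begin{definition}\quad
\begin{enumerate}
\item The relative signature $\Omega_T$ has, for each $\vec x.\phi$ and each sort
$s$, one operator of arity $\vec x.\phi$ and type $s$ for each element
$\omega\in(TP_\phi)_s$.
\item For $A\in\A$, let $\bF A$ be the $\Omega_T$-algebra on $TA$ given by
\[
\omega^{\bF A}(b):=b^*(\omega)\qquad(b\colon P_\phi\to TA).
\]
\item Let $E_T$ be the set of all relative judgments $\phi\vdash_{\vec x}\psi$ such
that $\psi$ is true at $\eta_\phi$ in $\bF P_\phi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:presentation}
The forgetful functor $U\colon\Alg(\Omega_T,E_T)\to\A$ has $\bF$ as a left adjoint,
and the monad of this adjunction is $T$.
\end{theorem}
\begin{proof}
For $h\colon A\to TB$, the map $h^*$ is a homomorphism $\bF A\to\bF B$, since
\[
h^*\bigl(\omega^{\bF A}(b)\bigr)=h^*b^*(\omega)=(h^*b)^*(\omega)
=\omega^{\bF B}(h^*b).
\]
In particular, all $Tf$ and $\mu_A$ are homomorphisms. Moreover, any solution $b$
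of $\vec x.\phi$ in $TA$ equals $b^*\eta_\phi$, so every Horn formula true at
$\eta_\phi$ is true at $b$. Thus $\bF A$ satisfies $E_T$, and
$\bF\colon\A\to\Alg(\Omega_T,E_T)$ is a functor with $U\bF=T$.

Let $\bB$ be an $(\Omega_T,E_T)$-algebra. We claim that the map
\begin{equation}\label{eq:adjunction}
\Hom(\bF A,\bB)\longrightarrow\A(A,B),\qquad p\mapsto p\eta_A,
\end{equation}
which is natural in $A$, is bijective. Suppose first that $A=P_\phi$. The solution
$\eta_\phi$ generates $\bF P_\phi$, because each element $\omega$ equals
$\eta_\phi^*(\omega)=\omega^{\bF P_\phi}(\eta_\phi)$. Since $\bB$ satisfies $E_T$,
every Horn formula true at $\eta_\phi$ is true at each solution
$b\colon P_\phi\to B$. So the claim is exactly the diagram lemma.

In general, $A$ is a directed colimit of models $P_{\phi_i}$ by
Lemma~\ref{lem:parts}. As $T$ is finitary, Lemma~\ref{lem:filtered} shows that $\bF$
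preserves this colimit. Hence \eqref{eq:adjunction} is a limit of bijections, and
the claim follows.

We have shown that $\bF\dashv U$ with unit $\eta$. The counit at $\bF A$ is the
unique homomorphism $p\colon\bF TA\to\bF A$ with $p\eta_{TA}=\id$, and $\mu_A$ is
such a homomorphism. The induced monad is therefore $(T,\eta,\mu)$.
\end{proof}

\subsection{The equivalence}

Let $\Mndf(\A)$ be the category of finitary monads on $\A$ and monad morphisms. We
use the following standard fact, which holds for any category $\A$.

\begin{theorem}[{\cite[Chapter~3, Theorem~6.3]{BW05}}]\label{thm:EM}
Let $T$ and $T'$ be monads on $\A$. Sending $\theta\colon T\Rightarrow T'$ to the
functor $(A,\alpha)\mapsto(A,\alpha\theta_A)$ is a bijection from monad morphisms
$T\Rightarrow T'$ to functors $\A^{T'}\to\A^T$ over $\A$.
\end{theorem}

In particular, $T\mapsto\A^T$ is a fully faithful functor
$\EM\colon\Mndf(\A)\to(\CAT/\A)^\op$.

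\begin{theorem}\label{thm:equivalence}
For every partial Horn theory $\bS$, there is an equivalence
\[
K\colon\Th^\bS\longrightarrow\Mndf(\PMod\bS)
\]
with a natural isomorphism $\EM\circ K\cong\Alg$.
\end{theorem}
\begin{proof}
Both $\Alg$ and $\EM$ are fully faithful, by Proposition~\ref{prop:ff} and
Theorem~\ref{thm:EM}. By Theorem~\ref{thm:monadic}, each $\Alg(\Omega,E)$ is
isomorphic over $\A$ to $\A^T$ for a finitary monad $T$. By
Theorems~\ref{thm:presentation} and~\ref{thm:monadic}, each such $\A^T$ is
isomorphic over $\A$ to $\Alg(\Omega_T,E_T)$. So the two functors are equivalences
onto the same full subcategory of $(\CAT/\A)^\op$. Composing $\Alg$ with a
quasi-inverse of $\EM$ on this subcategory gives $K$.
\end{proof}

Theorems~\ref{thm:birkhoff}, \ref{thm:birkhoff-rat} and~\ref{thm:equivalence}
together prove Theorem~\ref{thm:main}.

\end{document}
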